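\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finiteness of minimizers for mildly repulsive potentials]{Minimizers of the interaction energy with mildly repulsive potentials: an exact finiteness criterion and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

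\begin{abstract}
For mildly repulsive radial potentials that are smooth away from the origin and not flat, we give a necessary and sufficient condition on the short-range behavior for all global minimizers of the interaction energy to be finitely supported. In particular, a $C^2$ potential that is strictly decreasing and equivalent to $-|x|^\alpha$ near the origin can have a global minimizer with infinitely many atoms, for any $\alpha>2$. Under the hypotheses of Carrillo, Figalli and Patacchini, we show that a small ball of $\Rn$ contains at most $2^n$ points of the support of a local minimizer if $\alpha<4$, and at most $n+1$ if $\alpha\geq4$. Both numbers are optimal, and they yield a bound of optimal order on the number of atoms of a global minimizer in every dimension. We also prove discreteness for anisotropic potentials, including all real-analytic mildly repulsive ones.
\end{abstract}

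\maketitle

\section{Introduction}\label{sec:intro}

The \emph{interaction energy} of a Borel probability measure $\mu$ on $\Rn$ is
\begin{equation}\label{eq:energy}
E(\mu)=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}
In this paper a \emph{potential} $W\colon\Rn\to\R$ is always continuous, even and bounded from below, with $W(0)=0$ and $W<0$ in a punctured neighborhood of the origin. If $W$ is radial we write $W(x)=w(|x|)$. The energy decreases along solutions of the aggregation equation $\partial_t\mu=\nabla\cdot(\mu\nabla W*\mu)$, and its minimizers model the patterns formed by many agents that repel each other at short range and attract each other at long range.

Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} related the dimension of these patterns to the strength of the repulsion. Carrillo, Figalli and Patacchini \cite[Theorem 1.1]{CFP} then proved that local minimizers have discrete support, and global minimizers finite support, if $W\in C^2(\Rn)$ is radial and
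\begin{gather}
w<0 \text{ on }(0,R)\quad\text{and}\quad w\geq0\text{ on }[R,\infty)\quad\text{for some }R>0,\label{eq:sign}\\
w'(r)r^{1-\alpha}\to-C_0\ \text{ as }r\to0\quad\text{for some }\alpha>2,\ C_0>0.\label{eq:power}
\end{gather}
They bounded the number of atoms explicitly for $n=1$ under a convexity assumption, and non-quantitatively for any $n$ when $\alpha<4$ and the fourth derivatives of $W$ are bounded from above \cite[Section 4]{CFP}. Minimizers have since been identified for many power-law potentials \cite{KKLS,LM,DLM}, and a complementary result for stronger repulsion is given in \cite{KM}. For general potentials, the preprint \cite{Vla} states that \eqref{eq:power} can be weakened to the requirement that $w$ be decreasing and equivalent to $-cr^\alpha$ near $0$. We shall see in Example \ref{ex:sin} that this is not so.

We address three questions. Which property of $w$ near the origin makes minimizers finite? How many points can their supports have? Is radial symmetry needed? We call a potential \emph{mildly repulsive} as soon as
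\[
W(x)=o(|x|^2)\quad\text{as }x\to0.
\]
Quadratic repulsion has to be excluded, since spheres support global minimizers for $|x|^4/4-|x|^2/2$ \cite{DLM}.

As in \cite{BCLR,CFP}, local minimality refers to the $\infty$-Wasserstein distance
\[
d_\infty(\mu,\nu)=\inf_{\pi}\sup_{(x,y)\in\supp\pi}|x-y|,
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. We call $\mu$ a \emph{$d_\infty$-local minimizer with radius $\e\in(0,\infty]$} if $E(\mu)<\infty$ and $E(\mu)\leq E(\nu)$ whenever $d_\infty(\mu,\nu)<\e$. A global minimizer is a local one with radius $\infty$.

Let $w_0\in C^2([0,1])$ satisfy
\begin{equation}\label{eq:germ}
w_0<0\text{ on }(0,1]\quad\text{and}\quad w_0(r)=o(r^2)\text{ as }r\to0.
\end{equation}
An \emph{extension} of $w_0$ is a radial potential $W\in C^2(\Rn)$ with $w=w_0$ on $[0,1]$. Our first theorem gives the exact replacement for \eqref{eq:power}.

\begin{theorem}\label{thm:criterion}
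Let $n\geq1$ and let $w_0\in C^2([0,1])\cap C^\infty((0,1])$ satisfy \eqref{eq:germ}. Assume either that $w_0(r)\leq-r^q$ for some $q\in\N$ and all small $r$, or that $w_0'$ has no zero of infinite order in $(0,1]$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every extension of $w_0$, every compactly supported $d_\infty$-local minimizer has finite support.
\item[(ii)] For every extension of $w_0$ that is nonnegative outside a ball, every global minimizer has finite support.
\item[(iii)] There do not exist an integer $m\geq1$ and positive numbers $t_k\to0$ such that
\begin{equation}\label{eq:star}
w_0'(t_k)=\dots=w_0^{(m)}(t_k)=0\ \text{ for all }k,\qquad \frac{|w_0(t_k)|}{t_k^{2m}}\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

If $-w_0(r)$ is comparable to $r^\alpha$, then (iii) says that \emph{near the origin $w_0'$ has no zero of order greater than $\alpha/2$}.

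The second theorem turns \cite[Theorem 1.1]{CFP} into an optimal count. Set
\[
N_{n,\alpha}:=\begin{cases}2^n&\text{if }2<\alpha<4,\\ n+1&\text{if }\alpha\geq4.\end{cases}
\]

\begin{theorem}\label{thm:count}
For all $n\geq1$ and $\alpha>2$ there is $\eta=\eta(n,\alpha)\in(0,1)$ with the following property. Let $W$ be a radial potential such that, for some $\rho,C_0>0$, we have $w\in C^1((0,\rho])$ and
\begin{equation}\label{eq:pinch}
|w'(r)r^{1-\alpha}+C_0|\leq\eta C_0\quad\text{for }0<r\leq\rho.
\end{equation}
If $\mu$ is a $d_\infty$-local minimizer with radius $\e$, then every subset of $\supp\mu$ of diameter less than $\min(\rho,\e)$ has at most $N_{n,\alpha}$ points. If $\mu$ is a global minimizer and $w\geq0$ on $[R,\infty)$, then
\begin{equation}\label{eq:global}
\card(\supp\mu)\leq N_{n,\alpha}\,(1+8R/\rho)^n.
\end{equation}
\end{theorem}

Condition \eqref{eq:power} implies \eqref{eq:pinch} for some $\rho$. For no $n$ and $\alpha$ can the local bound $N_{n,\alpha}$ be lowered, even under all the hypotheses of \cite{CFP} and for arbitrarily small subsets (Theorem \ref{thm:optimal}). The order $(R/\rho)^n$ in \eqref{eq:global} is also optimal (Remark \ref{rem:order}).

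Discreteness itself requires neither radial symmetry nor power-law behavior.

\begin{theorem}\label{thm:aniso}
Let $W$ be a mildly repulsive potential satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] For every unit vector $e$ there is $\delta>0$ such that $W$ is differentiable at $x$ and $\partial_eW(x)\neq0$ whenever $0<|x|<\delta$ and $|x/|x|-e|<\delta$.
\item[(b)] Near the origin, $W$ is $C^\infty$ and $W(x)\leq-|x|^q$ for some $q\in\N$.
\end{enumerate}
Then the support of a $d_\infty$-local minimizer has no accumulation point. If moreover $W\geq0$ outside a ball, then global minimizers have finite support.
\end{theorem}

For radial $W$, condition (a) just means that $w'<0$ near $0$. By the {\L}ojasiewicz inequality, (b) holds for every potential that is real-analytic near the origin. These conditions are only sufficient, and we do not have a characterization outside the class of Theorem \ref{thm:criterion}.

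Section \ref{sec:prelim} contains the second variation of \cite{CFP} and an inequality obtained by varying masses and positions together. In Section \ref{sec:construction} we construct potentials whose global minimizers approach a prescribed cluster. Theorems \ref{thm:criterion} and \ref{thm:aniso} are proved in Sections \ref{sec:criterion} and \ref{sec:aniso}. Theorem \ref{thm:count} and its optimality are proved in Section \ref{sec:count}.

\section{Preliminary results}\label{sec:prelim}

For signed measures we write
\[
V_\nu:=W*\nu,\qquad \ip{\nu}{\nu'}:=\iint W(x-y)\,d\nu(x)\,d\nu'(y).
\]
A finite signed measure of total mass zero is called \emph{balanced}. A set $S$ is \emph{positive} (for $W$) if $\ip\nu\nu\geq0$ for every finitely supported balanced $\nu$ on $S$, and \emph{strictly positive} if the inequality is strict for $\nu\neq0$. On a positive set the Cauchy--Schwarz inequality holds for such measures. Since $\ip{\delta_x-\delta_y}{\delta_x-\delta_y}=-2W(x-y)$, we have $W(x-y)\leq0$ on a positive set, and $\sqrt{-W(x-y)}$ satisfies the triangle inequality there.

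The first lemma is \cite[Lemma 2.4]{CFP}; see also \cite{Bjorck,Vla}. We include a proof because our potentials are only continuous.

\begin{lemma}\label{lem:positive}
If $\mu$ is a $d_\infty$-local minimizer with radius $\e$, then every subset of $\supp\mu$ of diameter less than $\e$ is positive. The whole support of a global minimizer is positive.
\end{lemma}

\begin{proof}
Let $\nu=\varphi\mu$ be balanced, with $\varphi$ bounded and vanishing outside a set $A$ of diameter less than $\e$. For small $|t|$, the measure $\mu+t\nu$ is a probability measure and $d_\infty(\mu,\mu+t\nu)\leq\diam A$. Its energy is $E(\mu)+t\ip\mu\nu+\frac{t^2}{2}\ip\nu\nu$, where all terms are finite. Hence $\ip\nu\nu\geq0$. To obtain the result for finitely supported measures, replace each $\delta_x$ by the normalized restriction of $\mu$ to $B(x,r)$ and let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:gradient}
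Let $W\in C^2(\Rn)$ and let $\mu$ be a compactly supported $d_\infty$-local minimizer with radius $\e$. Let $M>0$ bound $\|D^2W\|$ on $\supp\mu-\supp\mu$. Then
\[
\int|\nabla V_\nu|^2\,d\mu\leq2M\ip\nu\nu
\]
for every balanced $\nu$ carried by a finite subset of $\supp\mu$ of diameter less than $\e$.
\end{lemma}

\begin{proof}
By the same approximation, it suffices to treat $\nu=\varphi\mu$ as above. For a bounded Borel vector field $v$, let $\mu_t$ be the image of $\mu+t\nu$ under $x\mapsto x+tv(x)$. Then $E(\mu_t)\geq E(\mu)$ for small $|t|$. The coefficient of $t$ in the expansion of $E(\mu_t)$ is $\ip\mu\nu+\int\nabla V_\mu\cdot v\,d\mu$. It vanishes for all $v$, so $\nabla V_\mu=0$ on $\supp\mu$. The coefficient of $t^2$ is therefore
\[
\frac12\ip\nu\nu+\int\nabla V_\nu\cdot v\,d\mu+\frac14\iint D^2W(x-y)[v(x)-v(y),v(x)-v(y)]\,d\mu(x)\,d\mu(y).
\]
It is nonnegative, and its last term is at most $M\int|v|^2d\mu$. Take $v=-\nabla V_\nu/(2M)$ on $\supp\mu$.
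\end{proof}

\begin{lemma}\label{lem:bounded}
If $W(x)\geq0$ for $|x|\geq R$, then the support of a global minimizer lies in a ball of radius $2R$.
\end{lemma}

\begin{proof}
The minimal energy is negative, so $W(y-y')<0$ for some $y,y'$ in the support. By the triangle inequality for $\sqrt{-W}$, every $x$ in the support satisfies $W(x-y)<0$ or $W(x-y')<0$. Thus $|x-y|<2R$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $W$ be mildly repulsive. Let $S$ be a positive set containing $0$ and nonzero points $x_k\to0$ with $x_k/|x_k|\to e$. Then $\partial_eW(y)=0$ at every $y\in S$ where $W$ is differentiable.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for $\delta_y-\delta_0$ and $\delta_{x_k}-\delta_0$ reads
\[
|W(y-x_k)-W(y)-W(x_k)|\leq2\sqrt{W(y)W(x_k)}=o(|x_k|).
\]
Divide by $|x_k|$ and let $k\to\infty$.
\end{proof}

\section{Global minimizers near a prescribed cluster}\label{sec:construction}

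Fix $w_0\in C^2([0,1])$ satisfying \eqref{eq:germ}. Given a small set $S$, we extend $w_0$ in such a way that most of the mass of a global minimizer sits near the vertices of a large simplex, and the rest is held near $S$ by its distances to these vertices.

\subsubsection*{Step 1.- The simplex}
Fix $\ell\geq10$. Let $T=\{a_0,\dots,a_n\}$ be the vertex set of a regular simplex of edge $\ell$ centered at the origin. Let $G$ be its symmetry group and $\beta_0,\dots,\beta_n$ the barycentric coordinates. Since $|x-a_i|^2-|x-a_0|^2=2x\cdot(a_0-a_i)$, there is a linear map $A$ such that
\begin{equation}\label{eq:A}
x=A(s)\quad\text{for }s=(s_0,\dots,s_n)=(|x-a_i|^2)_{i=0}^n.
\end{equation}
The polynomial $P(s):=|A(s)-a_0|^2-s_0$ vanishes at all such $s$, while $P(0)\neq0$. Note also that any $n$ of the functions $|x-a_i|^2$ have independent gradients off a hyperplane.

Choose $z\in\Rn$ such that, with $r_i:=|z-a_i|$,
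\begin{enumerate}
\item[(Z1)] the $r_i$ are distinct and larger than $3\ell$, and $|z-gz|\notin[0,\ell]\cup\{r_0,\dots,r_n\}$ for all $g\in G\setminus\{\mathrm{id}\}$;
\item[(Z2)] $P(r_{j(0)}^2,\dots,r_{j(n)}^2)\neq0$ for every map $j$ of $\{0,\dots,n\}$ to itself that is not a permutation;
\item[(Z3)] the numbers $\gamma_i:=\beta_i(z)\,(z-a_i)\cdot(z-a_0)$ satisfy $\sum_{i\in I}\gamma_i\neq0$ for $\emptyset\neq I\subsetneq\{0,\dots,n\}$.
\end{enumerate}
Such a point exists. The inequalities $r_i>3\ell$ and $|z-gz|>\ell$ define a nonempty open set, and each remaining requirement removes the zero set of a nonzero polynomial in $z$. In (Z2) the polynomial is nonzero because at most $n$ of the $r_i^2$ occur and $P(0)\neq0$. In (Z3) its cubic part is $|z|^2$ times the linear part of the nonconstant affine function $\sum_{i\in I}\beta_i$.

\subsubsection*{Step 2.- The cluster}
Let $0<\delta<\frac18\min(1,\min_{i\neq j}|r_i-r_j|)$, and let $S=\{x_0,x_1,\dots\}\subset B(z,\delta)$ be compact, and finite or countable. Put
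\begin{gather*}
D_i:=\{|x-a_i|:x\in S\},\qquad Z:=[0,1]\cup\{\ell\}\cup D_0\cup\dots\cup D_n,\\
X:=T\cup S,\qquad f_k:=-w_0(|x_k-x_0|).
\end{gather*}
Interactions within $S$ depend only on $w_0$. We assume the following.
\begin{enumerate}
\item[(S1)] If $x\in\Rn$ and $|x-a_i|\in D_i$ for all $i$, then $x\in S$.
\item[(S2)] $\sum_kf_k<\infty$, and there is $c>0$ such that $\ip\lambda\lambda\geq c\sum_{k\geq1}f_k\lambda(\{x_k\})^2$ for all balanced $\lambda$ on $S$.
\item[(S3)] There are a probability measure $\sigma$ on $S$ charging every point, and a $C^2$ function $u$ defined near $D_0$, such that $u(|x-a_0|)=V_\sigma(x)-\ip\sigma\sigma$ for $x\in S$.
\end{enumerate}
Call a set \emph{allowed} if all its mutual distances belong to $Z$. In particular $X$ is allowed.

\begin{lemma}\label{lem:rigid}
If $\delta$ is small enough, depending only on $T$ and $z$, then every allowed set containing $T$ is contained in $gX$ for some $g\in G$, and the sets $gS$ are pairwise disjoint.
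\end{lemma}

\begin{proof}
Let $x$ belong to such a set. If some $|x-a_i|$ is at most $\ell$, then all of them lie in $[0,1]\cup\{\ell\}$, and at least $n$ of them equal $\ell$. So $x$ is a vertex $a_i$ or the mirror image of $a_i$ in the opposite facet. The mirror image is excluded, because its distance to $a_i$ lies in $(\ell,2\ell]$.

Otherwise $|x-a_i|\in D_{j(i)}$ for all $i$. For small $\delta$, (Z2) forces $j$ to be a permutation, and then (S1) gives $x\in gS$ for some $g\in G$. Finally, by (Z1), for small $\delta$ no distance between $gS$ and $g'S$ lies in $Z$ if $g\neq g'$.
\end{proof}

\subsubsection*{Step 3.- Measures with allowed support}
Fix $\delta$ as in Lemma \ref{lem:rigid}. For $H\geq1+\max|w_0|$ and small $\tau>0$, set
\[
\mu:=\frac{1-\tau}{n+1}\sum_{i=0}^n\delta_{a_i}+\tau\sigma,\qquad
\theta:=\frac{\tau(nH+\ip\sigma\sigma)}{1-2\tau}>0,\qquad \kappa:=\frac{(n+1)\tau}{1-\tau}\leq1.
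\]
Choose a compactly supported extension $\bar W$ of $w_0$, with energy $\bar E$, whose profile satisfies
\begin{equation}\label{eq:wbar}
\bar w+nH=\begin{cases}-H&\text{near }\ell,\\ -\theta-\kappa u&\text{near }D_0,\\ -\theta&\text{near }D_1\cup\dots\cup D_n.\end{cases}
\end{equation}
Whenever this construction is used, $V_\nu$ and $\ip\cdot\cdot$ refer to $\bar W$. For a signed measure $\lambda$ on $X$, write
\[
[\lambda]^2:=\sum_{i=0}^n\lambda(\{a_i\})^2+\sum_{k\geq1}f_k\lambda(\{x_k\})^2.
\]

\begin{lemma}\label{lem:allowed}
One can choose $H$, $\tau$ and $c>0$ so that
\begin{equation}\label{eq:coercive}
\bar E(\nu)\geq\bar E(\mu)+c[\nu-\mu]^2\quad\text{for every probability measure $\nu$ on }X,
\end{equation}
and so that $\mu$ is, up to isometries, the only minimizer of $\bar E$ among probability measures with allowed support.
\end{lemma}

\begin{proof}
Since $\int u(|x-a_0|)\,d\sigma=0$, we have $V_\mu+nH=-\tau\theta$ on $T$. On $S$,
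\[
V_\mu+nH=-(1-\tau)\theta-\tau(V_\sigma-\ip\sigma\sigma)+\tau(nH+V_\sigma)=-\tau\theta.
\]
Thus $2\bar E(\mu)+nH<0$, and $\bar E(\mu+\lambda)=\bar E(\mu)+\frac12\ip\lambda\lambda$ for balanced $\lambda$ on $X$.

Write $\lambda=\sum_ip_i\delta_{a_i}+s\delta_{x_0}+\lambda'$, where $s=-\sum_ip_i$ and $\lambda'$ is balanced on $S$. Put $\|\lambda'\|^2:=\ip{\lambda'}{\lambda'}$. By (S2),
\[
|\ip{\delta_{x_0}}{\lambda'}|=\Big|\sum_{k\geq1}f_k\lambda'(\{x_k\})\Big|\leq C\|\lambda'\|.
\]
The Cauchy--Schwarz inequality for $\sigma-\delta_{x_0}$ and $\lambda'$ then gives $|\ip\sigma{\lambda'}|\leq C\|\lambda'\|$. Adding $nH$ to the kernel does not change $\ip\lambda\lambda$, so
\begin{align*}
\ip\lambda\lambda&=(n+1)H|p|^2+\big((n-1)H+2\theta\big)s^2+2s\ip{\delta_{x_0}}{\lambda'}+\|\lambda'\|^2-2\kappa p_0\int_Su(|x-a_0|)\,d\lambda\\
&\geq(n+1)H|p|^2+\|\lambda'\|^2-C|p|(|p|+\|\lambda'\|),
\end{align*}
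with $C$ independent of $H$ and $\tau$. We fix $H$ large and obtain \eqref{eq:coercive} from (S2).

Now let $\nu$ have allowed support. If the support contains an isometric copy of $T$, we conclude by Lemma \ref{lem:rigid} and \eqref{eq:coercive}. If not, we use a count of Motzkin--Straus type \cite{MS}. On $\supp\nu$, both $|x-y|\leq1$ and $|x-y|\leq\ell$ are equivalence relations. Call their classes groups and blocks, respectively. Points in different groups of one block are at distance $\ell$, so a block has at most $n$ groups. The total number of groups is at most some $K$ depending only on $n$ and $\max Z$. If $m_j$ are the masses of the groups, then \eqref{eq:wbar} and $2m_im_j\leq m_i^2+m_j^2$ give
\[
2\bar E(\nu)+nH\geq\big(nH-\max|w_0|-(n-1)H\big)\sum_jm_j^2-\theta-\kappa\max_{D_0}|u|\geq\frac1K-O(\tau).
\]
For small $\tau$ this is positive, and so $\bar E(\nu)>\bar E(\mu)$.
\end{proof}

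\subsubsection*{Step 4.- Penalization}
Let $b\in C^2([0,\infty))$ be nonnegative, with zero set $Z$ and $b(r)\to\infty$ as $r\to\infty$. For $\Lambda>0$, the potential $W_\Lambda(x):=\bar W(x)+\Lambda b(|x|)$ is an extension of $w_0$. We write its energy as $\bar E+\Lambda E_b$. A continuous radial potential that tends to $+\infty$ has a global minimizer \cite{SST}. Let $\mu_\Lambda$ be one for $W_\Lambda$.

\begin{lemma}\label{lem:penalty}
Along a sequence $\Lambda\to\infty$ and up to isometries, $\mu_\Lambda\to\mu$ narrowly and $\supp\mu_\Lambda\to X$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:positive}, for $x,y\in\supp\mu_\Lambda$ we have $W_\Lambda(x-y)\leq0$, and hence $b(|x-y|)\leq\max|\bar w|/\Lambda$. After translations and along a sequence, the supports therefore converge to an allowed compact set $Y$, and the measures converge to a probability measure $\nu$ on $Y$. Since $E_b(\mu)=0$, we have $\bar E(\mu_\Lambda)\leq\bar E(\mu)$, and so $\bar E(\nu)\leq\bar E(\mu)$. By Lemma \ref{lem:allowed} we may assume $\nu=\mu$. Then $Y\supset X$, and Lemma \ref{lem:rigid} gives $Y=X$.
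\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Lemma \ref{lem:bounded} shows that (i) implies (ii). In Step 1 we prove that (iii) implies (i). In Steps 2--5 we assume \eqref{eq:star} and construct an extension that tends to $+\infty$ and has a global minimizer with infinite support. This shows that (ii) implies (iii).

\subsubsection*{Step 1.- An accumulation point forces \eqref{eq:star}}
Let $\mu$ be a $d_\infty$-local minimizer with radius $\e$ for an extension $W$, with compact infinite support. After a translation there are nonzero $x_k\in\supp\mu$ and a unit vector $e$ with $t_k:=|x_k|\to0$, $x_k/t_k\to e$ and $x_k\cdot e>0$. We may assume that all $x_k$ lie in the positive set $S:=\supp\mu\cap B(0,\frac13\min(1,\e))$.

Let $m\in\{0,1,\dots,\infty\}$ be the least order of vanishing of $w_0'$ at $|y|$, as $y$ ranges over the points of $S$ with $y\cdot e>0$. Lemma \ref{lem:tangent} gives $m\geq1$. If $m=\infty$, then by assumption $w_0(r)\leq-r^q$ for small $r$, and \eqref{eq:star} holds with $q$ in place of $m$.

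Let $m<\infty$. We claim that $|w_0(t_k)|/t_k^{2m}\to\infty$, which gives \eqref{eq:star}. If not, pass to a subsequence with $W(x_k)=O(t_k^{2m})$ and set
\[
\nu_k:=t_k^{-m}(\delta_{x_k}-\delta_0).
\]
Then $\ip{\nu_k}{\nu_k}$ is bounded. For fixed $j$ we have $W(x_j-x_k)-W(x_j)=O(t_k^{m+1})$, so
\[
\ip{\nu_j}{\nu_k}=(t_jt_k)^{-m}\big(W(x_j-x_k)-W(x_j)-W(x_k)\big)\to0\quad\text{as }k\to\infty.
\]
Along a further subsequence, $|\ip{\nu_j}{\nu_k}|\leq2^{-j-k}$ for $j\neq k$. The averages $\bar\nu_K:=K^{-1}\sum_{k\leq K}\nu_k$ then satisfy $\ip{\bar\nu_K}{\bar\nu_K}\to0$. By Lemma \ref{lem:gradient}, $\nabla V_{\bar\nu_K}\to0$ in $L^2(\mu)$.

Now take $y_0\in S$ at which the order $m$ is attained. Let $U$ be the intersection of $S$ with a small closed ball around $y_0$ on which $y\cdot e>0$ and $w_0^{(m+1)}(|y|)\neq0$. Then $\mu(U)>0$, and $w_0'$ vanishes to order exactly $m$ at $|y|$ for all $y\in U$. By Taylor's formula,
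\[
\nabla V_{\nu_k}(y)=t_k^{-m}\nabla W(y-x_k)\to\frac{w_0^{(m+1)}(|y|)}{m!}\Big(-\frac{y\cdot e}{|y|}\Big)^m\frac y{|y|}\neq0
\]
uniformly on $U$. The fields $\nabla V_{\bar\nu_K}$ have the same limit on $U$, which is a contradiction.

\subsubsection*{Step 2.- An infinite cluster}
Assume \eqref{eq:star}. By \eqref{eq:germ} we have $m\geq2$. Take $T$, $z$ and $\delta$ as in Section \ref{sec:construction}, and set
\[
e:=(z-a_0)/r_0,\qquad x_0:=z,\qquad x_k:=z+t_ke\quad(k\geq1),\qquad S:=\{x_k:k\geq0\}.
\]
Then $f_k=-w_0(t_k)\leq Ct_k^2$ and $t_k^m=o(\sqrt{f_k})$. For fixed $j$, both $w_0'(t_j-t_k)$ and
\[
\Gamma_{jk}:=\ip{\delta_{x_j}-\delta_z}{\delta_{x_k}-\delta_z}=w_0(|t_j-t_k|)-w_0(t_j)+f_k
\]
are therefore $o(\sqrt{f_k})$ as $k\to\infty$. Let $\zeta\in(0,\delta)$ be small, as specified in Step 3. Passing to a subsequence, we arrange that $t_1\leq\zeta$, $t_{k+1}\leq\zeta t_k$ and
\begin{equation}\label{eq:lacunary}
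|\Gamma_{jk}|+|w_0'(t_j-t_k)|\leq2^{-j-k}\sqrt{f_jf_k}\quad\text{for }1\leq j<k.
\end{equation}
Since $\Gamma_{kk}=2f_k$, a balanced measure $\lambda$ on $S$ with masses $\lambda_k$ satisfies
\[
\ip\lambda\lambda=\sum_{j,k\geq1}\Gamma_{jk}\lambda_j\lambda_k\geq2\sum_{k\geq1}f_k\lambda_k^2-\Big(\sum_{k\geq1}2^{-k}\sqrt{f_k}\,|\lambda_k|\Big)^2\geq\sum_{k\geq1}f_k\lambda_k^2.
\]
This proves (S2). For (S3), take $\sigma:=\sum_{k\geq0}2^{-k-1}\delta_{x_k}$ and
\begin{equation}\label{eq:u}
u(r_0+t):=V_\sigma(z+te)-\ip\sigma\sigma\quad\text{for }|t|<\delta.
\end{equation}

\subsubsection*{Step 3.- The distances to the simplex locate the cluster}
We show that there is $\delta'\in(0,\delta)$ such that, if $\zeta$ is small, then for every $x\in B(z,\delta')$ there is an index $i$ with
\begin{equation}\label{eq:locate}
\dist(x,S)\leq C\dist(|x-a_i|,D_i)\quad\text{and}\quad|x-z|\leq C\big||x-a_i|-r_i\big|.
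\end{equation}
By \eqref{eq:A}, for small $\zeta$ every $x$ with $|x-a_i|\in D_i$ for all $i$ lies in $B(z,\delta'/2)$. Hence \eqref{eq:locate} also proves (S1).

Since $r_i>3\ell$, the function $t\mapsto|z+te-a_i|$ has positive derivative at $0$. So the equation $|z+\psi_i(x)e-a_i|=|x-a_i|$ defines a smooth function $\psi_i$ near $z$, with
\[
\psi_i(z+te)=t,\qquad\nabla\psi_i(z)=\frac{z-a_i}{(z-a_i)\cdot e}.
\]
By \eqref{eq:A} and the identity $\sum_i\beta_i(z)(z-a_i)=0$, we have near $z$
\begin{equation}\label{eq:psi}
|x-x'|\leq C\max_i|\psi_i(x)-\psi_i(x')|,\qquad\Big|\sum_i\gamma_i\psi_i(x)\Big|\leq C|x-z|^2.
\end{equation}
Let $s_j$ be a point of $\{0,t_1,t_2,\dots\}$ nearest to $\psi_j(x)$. Put $t:=\max_js_j$ and $\Delta:=\max_j|\psi_j(x)-s_j|$, and let $i$ attain the maximum defining $\Delta$. Then $\Delta\leq|\psi_i(x)|$ and $|x-z|\leq C(t+\Delta)$.

If all $s_j$ equal $t$, then $\dist(x,S)\leq|x-z-te|\leq C\Delta$ and $t\leq2|\psi_i(x)|$. Otherwise $I:=\{j:s_j=t\}$ is a proper subset, and $s_j\leq\zeta t$ for $j\notin I$. The second inequality in \eqref{eq:psi} then gives
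\[
\Big|\sum_{j\in I}\gamma_j\Big|\,t\leq C(\zeta+\delta')t+C\Delta.
\]
The constants depend only on $T$ and $z$. For small $\zeta$ and $\delta'$, (Z3) yields $t\leq C\Delta$, and so $\dist(x,S)\leq|x-z|\leq C\Delta$. In both cases $\dist(x,S)\leq C\Delta$ and $|x-z|\leq C|\psi_i(x)|$, which is \eqref{eq:locate}.

\subsubsection*{Step 4.- The gain from leaving $X$}
Let $\mu$ and $\bar W$ be given by Lemma \ref{lem:allowed}. Let $\omega$ be an increasing concave modulus of continuity of $D^2\bar W$ with $\omega(s)\geq s$. Replacing $\omega(s)$ by a smooth average of $\omega(\xi s)$ over $\xi\in[1,2]$, we may assume that $\omega$ is smooth on $(0,\infty)$, with $|s^j\omega^{(j)}(s)|\leq C\omega(s)$ for $j=1,2$. Put
\[
d(x):=\dist(x,X),\qquad\Phi(x):=\omega(|x-z|)\,d(x)^2.
\]
We claim that every probability measure $\nu$ supported in $\{d\leq1\}$ satisfies
\begin{equation}\label{eq:gain}
\bar E(\nu)\geq\bar E(\mu)-C\int\Phi\,d\nu.
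\end{equation}

Since $w_0'(t_k)=w_0''(t_k)=0$ and $w_0'(0)=w_0''(0)=0$, formula \eqref{eq:u} gives $u'(r_0)=u''(r_0)=0$. Hence
\begin{equation}\label{eq:flat}
\nabla\bar W(z-y)=0\quad\text{and}\quad D^2\bar W(z-y)=0\quad\text{for all }y\in X.
\end{equation}
The only pairs of points of $X$ between which $\nabla\bar W$ can be nonzero are $(x_j,x_k)$ and $(x_k,a_0)$ with $j,k\geq1$. By \eqref{eq:lacunary} and \eqref{eq:u},
\[
|\nabla\bar W(x_j-x_k)|\leq2^{-j-k}\sqrt{f_jf_k},\qquad|\nabla\bar W(x_k-a_0)|\leq C2^{-k}\sqrt{f_k}.
\]
As $\sqrt{f_k}\leq C|x_k-z|$, every signed measure $\lambda$ on $X$ satisfies
\begin{equation}\label{eq:force}
|\nabla V_\lambda(y)|\leq C|y-z|\,[\lambda]\quad\text{for all }y\in X.
\end{equation}
Moreover $\nabla V_\mu=0$ on $X$. Indeed, $S$ lies on a line through $a_0$, so $\nabla\bar W(x-a_0)=-\kappa\nabla V_\sigma(x)$ for $x\in S$. This gives $\nabla V_\mu=0$ on $S$, by the choice of $\kappa$. It also shows that $\nabla V_\mu(a_0)$ is a multiple of $\int\nabla V_\sigma\,d\sigma$, which is zero since $\nabla\bar W$ is odd. At the other vertices all terms vanish.

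Let $x\mapsto\hat x$ be a Borel choice of a nearest point of $X$, so that $d(x)\leq|x-z|$ and $|\hat x-z|\leq2|x-z|$. Suppose $d(x)\geq d(y)$. The segment from $\hat x-\hat y$ to $x-y$ has length at most $2d(x)$ and stays within distance $4|x-z|$ of $z-\hat y$. By \eqref{eq:flat}, $\|D^2\bar W\|\leq4\omega(|x-z|)$ on this segment. By symmetry, for all $x$ and $y$,
\[
\bar W(x-y)\geq\bar W(\hat x-\hat y)+\nabla\bar W(\hat x-\hat y)\cdot\big((x-\hat x)-(y-\hat y)\big)-8\big(\Phi(x)+\Phi(y)\big).
\]
Write the image of $\nu$ under $x\mapsto\hat x$ as $\mu+\lambda$. Integrating, and using \eqref{eq:coercive} and \eqref{eq:force}, we find
\[
\bar E(\nu)\geq\bar E(\mu)+c[\lambda]^2-C[\lambda]\int|x-z|\,d(x)\,d\nu(x)-8\int\Phi\,d\nu.
\]
Since $|x-z|^2d(x)^2\leq C\Phi(x)$ on $\{d\leq1\}$, Young's inequality gives \eqref{eq:gain}.

\subsubsection*{Step 5.- Conclusion}
We now choose the penalty $b$. Let $h=0$ on $Z$, let $h(r)=(r-\max Z)^2$ for $r>\max Z$, and let
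\[
h(r)=\frac{(\xi'-\xi)^2}{\pi^2}\sin^2\Big(\pi\,\frac{r-\xi}{\xi'-\xi}\Big)
\]
on each bounded component $(\xi,\xi')$ of $[0,\infty)\setminus Z$. Then $h$ is comparable to $\dist(\cdot,Z)^2$. Outside $F:=\{1,r_0,\dots,r_n\}$ it is $C^2$, with $|h'|\leq2\dist(\cdot,Z)$ and $|h''|\leq2$. Set
\[
b(r):=h(r)\prod_{s\in F}\omega(|r-s|).
\]
Near $s\in F$ we have $|b^{(j)}(r)|\leq C\omega(|r-s|)|r-s|^{2-j}$ for $j\leq2$, so $b\in C^2$. As $b\geq0$, its square root is locally Lipschitz. Moreover,
\begin{equation}\label{eq:Phi}
\Phi(x)\leq C\sum_{i=0}^nb(|x-a_i|)\quad\text{in a neighborhood of }X.
\end{equation}
On $B(z,\delta')$ this follows from \eqref{eq:locate} and the concavity of $\omega$. Near a vertex it holds because the distances to the other $n$ vertices are local coordinates and $b(r)\geq c(r-\ell)^2$ near $\ell$.

Let $\nu=\mu_\Lambda$ be as in Lemma \ref{lem:penalty}, with $\Lambda$ large. The constants below do not depend on $\Lambda$. The normalized restriction $\nu_i$ of $\nu$ to $B(a_i,1)$ satisfies $\nu_i\leq C\nu$. Take points $y_i\in\supp\nu_i$. Up to an isometry, a nondegenerate simplex is a smooth function of its edge lengths, as one sees from the Cholesky factorization of its Gram matrix. Hence there is an isometry $Q$ with
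\[
\sum_i|Qy_i-a_i|^2\leq C\sum_{i<j}(|y_i-y_j|-\ell)^2\leq C\sum_{i<j}b(|y_i-y_j|).
\]
Both $y_i$ and $Qy_i$ are close to $a_i$, so $Q$ is close to the identity, and \eqref{eq:Phi} applies on $Q(\supp\nu)$. Since $\big||Qx-a_i|-|x-y_i|\big|\leq|Qy_i-a_i|$ and $\sqrt b$ is locally Lipschitz,
\[
\int\Phi(Qx)\,d\nu(x)\leq C\sum_i\int b(|x-y_i|)\,d\nu(x)+C\sum_{i<j}b(|y_i-y_j|).
\]
The average of the right-hand side with respect to $\nu_0\otimes\dots\otimes\nu_n$ is at most $CE_b(\nu)$. So $\int\Phi(Qx)\,d\nu\leq CE_b(\nu)$ for some choice of the $y_i$. Applying \eqref{eq:gain} to the image of $\nu$ under $Q$, we obtain for $\Lambda\geq C$
\[
\bar E(\nu)+\Lambda E_b(\nu)\geq\bar E(\mu)+(\Lambda-C)E_b(\nu)\geq\bar E(\mu)=\bar E(\mu)+\Lambda E_b(\mu).
\]
Thus $\mu$, whose support is infinite, is a global minimizer for $W_\Lambda$. \qed

\begin{example}\label{ex:sin}
Let $\alpha>2$, $0<\gamma<\alpha-2$, and let $m\geq2$ be even. Define
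\[
w_0(r)=-\int_0^rs^{\alpha-1}\sin^{m}(s^{-\gamma})\,ds.
\]
Then $w_0$ is strictly decreasing, and $w_0\in C^2([0,1])$ because $w_0''=O(r^{\alpha-2-\gamma})$. Expanding $\sin^m$ in cosines and integrating by parts gives $w_0(r)=-cr^\alpha+O(r^{\alpha+\gamma})$ with $c>0$. The positive zeros of $w_0'$ have order $m$. By Theorem \ref{thm:criterion}, some extension of $w_0$ that is nonnegative outside a ball has a global minimizer with infinite support if and only if $\alpha<2m$.

Taking $m>\alpha/2$ shows that \cite[Theorem 7]{Vla} needs an additional hypothesis, for all $n$ and $\alpha$. The argument there requires $s^{\alpha/2}+(1-s)^{\alpha/2}-1$ to stay away from $0$, which fails as $s\to0$.
\end{example}

\section{Proof of Theorem \ref{thm:aniso}}\label{sec:aniso}

By Lemma \ref{lem:bounded}, only the first assertion needs a proof. Suppose that $0$ is an accumulation point of $\supp\mu$. Let $B$ be a small closed ball around $0$, so that $S:=\supp\mu\cap B$ is positive.

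In case (a), take nonzero $x_k\in S$ with $x_k\to0$ and $x_k/|x_k|\to e$. Lemma \ref{lem:tangent} gives $\partial_eW(x_j)=0$ for all large $j$, a contradiction.

In case (b) we replace $S$ by an analytic arc that is positive up to a small error. Limits of atomic measures in the dual of $C^k$ are used in a similar way in Whitney's extension problem \cite{BMP}, and analytic arcs are used for finite-rank kernels on the sphere in \cite{Park}.

\subsubsection*{Step 1.- A semialgebraic set containing $S$}
Let $\mathcal M$ be the space of finitely supported distributions on $B$ of order less than $4q$, with the norm dual to $C^{4q}(B)$. As $W$ is smooth near $B-B$, the form $\ip\cdot\cdot$ extends to a bounded symmetric bilinear form on $\mathcal M$. It is nonnegative on the closure $\mathcal L\subset\mathcal M$ of the finitely supported balanced measures on $S$. Define $J(x)\in\mathcal M$ by
\[
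J(x)\varphi:=\sum_{0<|\beta|<4q}\frac{x^\beta}{\beta!}\,\partial^\beta\varphi(0),\qquad\text{so that}\quad\|\delta_x-\delta_0-J(x)\|\leq C|x|^{4q}.
\]
The $J(x)$ span a finite-dimensional space. On it, the seminorm $\dist(\cdot,\mathcal L)$ is equivalent to $|\Theta(\cdot)|$ for some linear map $\Theta$ into a Euclidean space. For $x\in S$ we have $\delta_x-\delta_0\in\mathcal L$. Hence, for large $C_1$, the semialgebraic set
\[
Y:=\{x\in B:|\Theta(J(x))|\leq C_1|x|^{4q}\}
\]
contains $S$. For each $x\in Y$ there is $\lambda_x\in\mathcal L$ with $\|\delta_x-\delta_0-\lambda_x\|\leq C|x|^{4q}$. Consequently,
\begin{equation}\label{eq:almost}
\big|\ip{\lambda_x-\lambda_y}{\lambda_x-\lambda_y}+2W(x-y)\big|\leq C(|x|+|y|)^{4q}\quad\text{for }x,y\in Y.
\end{equation}

\subsubsection*{Step 2.- Conclusion}
The origin lies in the closure of the semialgebraic set $Y\setminus\{0\}$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} therefore provides a curve $\gamma$, analytic near $t=0$, with $\gamma(0)=0$ and $\gamma(t)\in Y\setminus\{0\}$ for small $t>0$. For small $t$, the arc $\gamma([0,t])$ has length at most $2r$, where $r:=|\gamma(t)|$. Cut it into $K:=\lceil r^{-q}\rceil$ pieces of equal length. Since $W$ is smooth, even and mildly repulsive, $W(x)=O(|x|^4)$. Using \eqref{eq:almost} and the triangle inequality for the seminorm $\ip\lambda\lambda^{1/2}$ on $\mathcal L$, we get
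\[
r^{q/2}\leq\sqrt{-W(\gamma(t))}\leq CK\big((r/K)^2+r^{2q}\big)\leq Cr^q.
\]
This is false for small $r$. \qed

\section{Optimal estimates on the cardinal of the support}\label{sec:count}

For the exact kernel $-|x|^\alpha$, $\alpha>2$, on a compact set, Bj\"orck \cite{Bjorck} showed that global minimizers have at most $n+1$ atoms. Related finiteness results that use only the triangle inequality appear in \cite{LRW}. Under \eqref{eq:pinch} the difficulty is that a cluster may involve many scales, and an error that is small at one scale can dominate all the interactions at the next.

\subsection{Proof of Theorem \ref{thm:count}}
The case of a single scale is classical.

\begin{lemma}\label{lem:affine}
Let $\alpha>2$. Distinct points $z_0,\dots,z_m$ forming a positive set for $-|x|^\alpha$ are affinely independent.
\end{lemma}

\begin{proof}
By Schoenberg's theorem \cite{Sch}, positivity of the set implies that the matrix $(e^{-t|z_p-z_q|^\alpha})_{p,q}$ is positive semidefinite for every $t>0$. This matrix tends to the identity as $t\to\infty$. Also $|x|^2=c\int_0^\infty(1-e^{-t|x|^\alpha})t^{-1-2/\alpha}dt$ with $c>0$. For nonzero $(\lambda_p)$ with zero sum, it follows that
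\[
2\Big|\sum_p\lambda_pz_p\Big|^2=c\int_0^\infty\sum_{p,q}\lambda_p\lambda_qe^{-t|z_p-z_q|^\alpha}\,t^{-1-2/\alpha}\,dt>0.\qedhere
\]
\end{proof}

Suppose that the first assertion of the theorem fails for a sequence $\eta\to0$. By Lemma \ref{lem:positive}, we obtain a sequence of potentials satisfying \eqref{eq:pinch}, each with a positive set $\{x_1,\dots,x_K\}$ of diameter less than the corresponding $\rho$, where $K=N_{n,\alpha}+1$. We omit the index of the sequence. Put $d_{ij}:=|x_i-x_j|$. Passing to a subsequence, we assume that the ordering of the $d_{ij}$ is fixed, that their ratios converge in $[0,\infty]$, and that $(x_i-x_j)/d_{ij}\to e_{ij}$ for $i\neq j$.

For nonempty $I\subset\{1,\dots,K\}$, let $L(I)$ be the span of the $e_{ij}$ with distinct $i,j\in I$. We prove by induction on $\card I$ that
\begin{equation}\label{eq:induction}
\card I\leq2^{\dim L(I)},\qquad\text{and}\qquad\card I\leq1+\dim L(I)\ \text{ if }\alpha\geq4.
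\end{equation}
For $I=\{1,\dots,K\}$ this is the desired contradiction.

Singletons satisfy \eqref{eq:induction}. For larger $I$, translate and dilate so that $\{x_i:i\in I\}$ contains $0$ and has diameter $1$. This set is positive for $-f(|x|)$, where $f$ is a multiple of the rescaled function $-w$, with $f(0)=0$ and
\[
|f'(r)-\alpha r^{\alpha-1}|\leq\eta\alpha r^{\alpha-1}\quad\text{on }(0,1].
\]
Let $z_0,\dots,z_m$, with $m\geq1$, be the distinct limits of its points, and let $I_0,\dots,I_m$ be the corresponding partition of $I$. By Lemma \ref{lem:affine}, the differences $z_p-z_q$ span a subspace $L_0\subset L(I)$ of dimension $m$.

Take distinct $i,i'\in I_p$, and $j\in I_q$ with $q\neq p$. The triangle inequality gives
\[
\Big|\sqrt{f(d_{ij})}-\sqrt{f(d_{i'j})}\Big|\leq\sqrt{f(d_{ii'})}.
\]
Since $(\sqrt f)'$ is bounded from below between $d_{ij}$ and $d_{i'j}$,
\begin{equation}\label{eq:isosceles}
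(x_i-x_{i'})\cdot(x_i+x_{i'}-2x_j)=d_{ij}^2-d_{i'j}^2=O(d_{ii'}^{\alpha/2}).
\end{equation}
Dividing by $d_{ii'}\to0$ gives $e_{ii'}\cdot(z_p-z_q)=0$. Thus $L(I_p)\perp L_0$ for every $p$, and by induction
\[
\card I\leq(m+1)2^{\dim L(I)-m}\leq2^{\dim L(I)}.
\]

Now let $\alpha\geq4$. Take distinct $i,i'\in I_p$ and distinct $j,j'\in I_q$, with $p\neq q$ and, say, $a:=d_{ii'}\geq b:=d_{jj'}$. Write $g(s):=f(\sqrt s)$, $\Delta:=d_{ij}^2-d_{ij'}^2$ and $\Delta':=d_{i'j}^2-d_{i'j'}^2$. By the mean value theorem,
\begin{equation}\label{eq:mixed}
f(d_{ij})-f(d_{ij'})-f(d_{i'j})+f(d_{i'j'})=g'(\xi)(\Delta-\Delta')+\big(g'(\xi)-g'(\xi')\big)\Delta',
\end{equation}
where $\xi,\xi'\to|z_p-z_q|^2$ and $\xi-\xi'=O(a)$. Both $g'(\xi)$ and $g'(\xi')$ tend to the same positive limit. By the Cauchy--Schwarz inequality, the left-hand side is $O((ab)^{\alpha/2})=o(ab)$. By \eqref{eq:isosceles}, $\Delta'=O(b^{\alpha/2})=O(b^2)$, so the last term in \eqref{eq:mixed} is $o(ab)$ as well. Hence
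\[
-2(x_i-x_{i'})\cdot(x_j-x_{j'})=\Delta-\Delta'=o(ab),
\]
that is, $e_{ii'}\perp e_{jj'}$. The spaces $L_0,L(I_0),\dots,L(I_m)$ are thus mutually orthogonal, and
\[
\dim L(I)\geq m+\sum_{p=0}^m(\card I_p-1)=\card I-1.
\]
This proves \eqref{eq:induction}.

Finally, by volume comparison for a maximal $s/2$-separated subset, a ball of radius $D$ can be covered by at most $(1+4D/s)^n$ open balls of radius $s/2$. With $s=\rho$ and $D=2R$, Lemma \ref{lem:bounded} gives \eqref{eq:global}. \qed

\begin{remark}\label{rem:second}
Suppose in addition that $w\in C^2((0,\rho])$ and $|w''(r)|\leq MC_0r^{\alpha-2}$ on $(0,\rho]$. Then Theorem \ref{thm:count} holds with $n+1$ in place of $N_{n,\alpha}$ for every $\alpha>2$, with $\eta=\eta(n,\alpha,M)$. Indeed, $\alpha\geq4$ was used only for the last term in \eqref{eq:mixed}, which is now $O(ab^{\alpha/2})=o(ab)$.
\end{remark}

\begin{example}
Let $W(x)=|x|^a/a-|x|^b/b$ with $2<b<a$, and let $\mu$ be any $d_\infty$-local minimizer with radius $\e$. Finite energy gives a finite moment of order $a$. So $V_\mu\in C^1$, and the first variation gives $\nabla V_\mu=0$ on $\supp\mu$. The Hessian of $W$ is bounded from below, and is at least the identity outside a ball. Integrating it along segments, we find $D=D(a,b)$ such that $(\nabla W(x)-\nabla W(y))\cdot(x-y)>0$ for $|x-y|\geq D$. The same then holds for $V_\mu$, so $\diam(\supp\mu)\leq D$. Remark \ref{rem:second} applies with $\rho=\eta(n,b,a+b)^{1/(a-b)}$. Hence every local minimizer has finite support, with
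\[
\card(\supp\mu)\leq(n+1)\big(1+4D/\min(\rho,\e)\big)^n.
\]
We do not know whether the dependence on $\e$ can be removed for these potentials.
\end{example}

\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
For all $n\geq1$ and $\alpha>2$ there is a radial potential $W\in C^2(\Rn)$ satisfying \eqref{eq:sign} and \eqref{eq:power} such that, for every $s>0$:
\begin{enumerate}
\item[(a)] $W$ has a $d_\infty$-local minimizer with radius $1/4$ whose support contains $N_{n,\alpha}$ points in a ball of radius $s$;
\item[(b)] some radial $C^2$ potential that equals $W$ on the unit ball and tends to $+\infty$ has a global minimizer whose support contains $N_{n,\alpha}$ points in a ball of radius $s$.
\end{enumerate}
\end{theorem}

For $\alpha<4$ the clusters are small perturbations of boxes with very unequal sides.

\begin{lemma}\label{lem:box}
Let $2<\alpha<4$ and $\eta>0$. There are $\chi\in C_c^\infty((0,\infty))$ with $|\chi'(r)|\leq\eta r^{\alpha-1}$, and a set of $2^n$ points of $\Rn$ that is strictly positive for $-f(|x|)$, where $f(r)=r^\alpha+\chi(r)$.
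\end{lemma}

\begin{proof}
For $n=1$, take two points and $\chi=0$. Suppose that $f$ and $y_1,\dots,y_K\in\R^{n-1}$, with $K=2^{n-1}$, have been found. For large $L$, put $h:=L^{-\alpha/4}$ and
\[
x_i:=(y_i,-ih),\qquad x_j':=(y_j,L+jKh),\qquad1\leq i,j\leq K.
\]
Then $d_{ij}:=|x_i-x_j'|=L+(i+jK)h+O(1/L)$. Since $hL\to\infty$, these $K^2$ numbers are at least $h/2$ apart. Also $d_{ij}^\alpha=L^\alpha+\alpha L^{\alpha-1}(i+jK)h+O(L^{\alpha-2})$. Adding to $\chi$ bumps of width $h/4$ and height $O(L^{\alpha-2})$, we can therefore arrange that
\begin{equation}\label{eq:additive}
f(d_{ij})=L^\alpha+\alpha L^{\alpha-1}(i+jK)h\quad\text{for all }i,j.
\end{equation}
The supports of the bumps are disjoint from each other and from the old support of $\chi$. Their derivatives are $O(L^{\alpha-2}/h)=o(L^{\alpha-1})$, so the bound on $\chi'$ persists.

Every balanced measure on the $2K$ points can be written uniquely as $\lambda+\lambda'+t\vartheta$. Here $\lambda$ and $\lambda'$ are balanced on $\{x_i\}$ and $\{x_j'\}$ respectively, and $\vartheta:=L^{-\alpha/2}(\delta_{x_1}-\delta_{x_1'})$. By \eqref{eq:additive}, $\ip\lambda{\lambda'}=0$. For bounded $\lambda$ and $\lambda'$, both $\ip\lambda\vartheta$ and $\ip{\lambda'}\vartheta$ are
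\[
O(L^{-\alpha/2}L^{\alpha-1}h)=O(L^{\alpha/4-1})\to0.
\]
Finally $\ip\vartheta\vartheta\to2$, and the forms $\ip\lambda\lambda$ and $\ip{\lambda'}{\lambda'}$ converge to the positive definite form of $\{y_i\}$. So the new set is strictly positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
We first find $w_0\in C^2([0,1])$, satisfying \eqref{eq:power} and \eqref{eq:germ}, that has strictly positive sets of $N_{n,\alpha}$ points of arbitrarily small diameter. If $\alpha\geq4$, take $w_0=-r^\alpha$ and small regular simplices. If $\alpha<4$, let $\chi_k$ and $S_k$ be given by Lemma \ref{lem:box} with $\eta=1/k$. Let $J_k\subset(0,\infty)$ be a compact interval containing $\supp\chi_k$ and the nonzero distances in $S_k$. Choose $s_k>0$ so that the intervals $s_kJ_k$ are disjoint, $s_kJ_k\subset(0,1/k)$, and $s_k^{\alpha-2}\max|\chi_k''|\to0$. Then
\[
w_0(r):=-r^\alpha-\sum_ks_k^\alpha\chi_k(r/s_k)
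\]
and the sets $s_kS_k$ have the required properties.

Given $\ell\geq10$ and $s>0$, take $T$, $z$ and $\delta<s$ as in Section \ref{sec:construction}. Place a strictly positive set $S$ of $N_{n,\alpha}$ points in $B(z,\delta)$. Strict positivity is an open condition and implies (S2). For each nonconstant assignment $i\mapsto x_{k(i)}$ of points of $S$ to the vertices, the expression
\[
P\big(|x_{k(0)}-a_0|^2,\dots,|x_{k(n)}-a_n|^2\big)
\]
is a nonzero polynomial in the coordinates of $S$. Indeed, each point occurs with at most $n$ vertices, so the $n+1$ arguments have independent gradients at generic configurations. After a small perturbation of $S$, none of these polynomials vanishes and the numbers $|x_k-a_0|$ are distinct. The first property and \eqref{eq:A} give (S1), and the second gives (S3) for uniform $\sigma$.

Apply Lemma \ref{lem:penalty} with any admissible $b$. For large $\Lambda$, the global minimizer $\mu_\Lambda$ has a support point near each point of $S$. This proves (b) for any extension $W$ of $w_0$. Moreover, all distances in $\supp\mu_\Lambda$ lie in $[0,\frac12]\cup[\ell-1,L]$, where $L:=\max Z+1$.

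For (a), carry out this construction with $s=1/k$ and $\ell=\ell_k\geq L_{k-1}+10$, for $k=1,2,\dots$ and $L_0=0$. We obtain profiles $w_k$, energies $E_k$, global minimizers $\mu_k$ and lengths $L_k$. Choose constants $c_k$ with $w_k+c_k>0$. Let $W$ be an extension of $w_0$ that satisfies \eqref{eq:sign} with $R=2$ and has $w=w_k+c_k$ on $[\ell_k-2,L_k+1]$ for every $k$. If $d_\infty(\nu,\mu_k)<1/4$, some coupling changes all mutual distances by less than $1/2$. Each distance then stays in $[0,1]$ or stays in $[\ell_k-2,L_k+1]$, so the contributions of $c_k$ cancel and
\[
E(\nu)-E(\mu_k)=E_k(\nu)-E_k(\mu_k)\geq0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:order}
Let $R\geq8\rho$. Take a $C^2$ profile $w$ that satisfies \eqref{eq:sign}, tends to $+\infty$, equals $-r^\alpha$ on $[0,\rho]$, and equals its minimum value $-M$ on $[2\rho,R/2]$. A probability measure on $K$ points has $2E\geq-M(1-1/K)$. A maximal $2\rho$-separated subset of a ball of radius $R/4$ has $K_0\geq(R/(8\rho))^n$ points, and the uniform measure on it has $2E=-M(1-1/K_0)$. So every global minimizer has at least $(R/(8\rho))^n$ atoms. Thus \eqref{eq:global} is optimal up to a factor $C^n$, with $C$ an absolute constant.
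\end{remark}

\begin{thebibliography}{99}

\bibitem{BCLR}
D.~Balagu\'e, J.~A. Carrillo, T.~Laurent, and G.~Raoul.
Dimensionality of local minimizers of the interaction energy.
{\em Arch. Ration. Mech. Anal.}, 209(3):1055--1088, 2013.

\bibitem{BMP}
E.~Bierstone, P.~D. Milman, and W.~Paw{\l}ucki.
Differentiable functions defined in closed sets. A problem of Whitney.
{\em Invent. Math.}, 151:329--352, 2003.

\bibitem{Bjorck}
G.~Bj\"orck.
Distributions of positive mass, which maximize a certain generalized energy integral.
{\em Ark. Mat.}, 3:255--269, 1956.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
{\em Real Algebraic Geometry}.
Springer, Berlin, 1998.

\bibitem{CFP}
J.~A. Carrillo, A.~Figalli, and F.~S. Patacchini.
Geometry of minimizers for the interaction energy with mildly repulsive potentials.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34(5):1299--1308, 2017.

\bibitem{DLM}
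C.~Davies, T.~Lim, and R.~J. McCann.
Classifying minimum energy states for interacting particles: regular simplices.
{\em Comm. Math. Phys.}, 399:577--598, 2023.

\bibitem{KKLS}
K.~Kang, H.~K. Kim, T.~Lim, and G.~Seo.
Uniqueness and characterization of local minimizers for the interaction energy with mildly repulsive potentials.
{\em Calc. Var. Partial Differential Equations}, 60, 2021.

\bibitem{KM}
L.~Kryvonos and R.~W. Matzke.
Dimensionality of equilibrium measures for Riesz energies.
Preprint, arXiv:2612.49974.

\bibitem{LRW}
E.~Le~Donne, T.~Rajala, and E.~Walsberg.
Isometric embeddings of snowflakes into finite-dimensional Banach spaces.
{\em Proc. Amer. Math. Soc.}, 146:685--693, 2018.

\bibitem{LM}
T.~Lim and R.~J. McCann.
Isodiametry, variance, and regular simplices from particle interactions.
{\em Arch. Ration. Mech. Anal.}, 241:553--576, 2021.

\bibitem{MS}
T.~S. Motzkin and E.~G. Straus.
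Maxima for graphs and a new proof of a theorem of Tur\'an.
{\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Park}
J.~Park.
Finite-rank rigidity and Nash-curve discreteness for correlation potentials.
Preprint, arXiv:2610.40475.

\bibitem{Sch}
I.~J. Schoenberg.
Metric spaces and positive definite functions.
{\em Trans. Amer. Math. Soc.}, 44:522--536, 1938.

\bibitem{SST}
R.~Simione, D.~Slep\v{c}ev, and I.~Topaloglu.
Existence of ground states of nonlocal-interaction energies.
{\em J. Stat. Phys.}, 159(4):972--986, 2015.

\bibitem{Vla}
O.~Vlasiuk.
Discreteness of the minimizers of weakly repulsive interaction energies on Riemannian manifolds.
Preprint, arXiv:2003.01597.

\end{thebibliography}

\end{document}
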